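\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathbf i}
\newcommand{\EE}{\mathbb E}
\newcommand{\dep}[1]{\langle #1\rangle}

\begin{document}

\title[Asymptotics for the Projective Plane in Almost All Genera]{Large-Degree Asymptotics for Gromov--Witten Invariants of the Projective Plane in Almost All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a complete asymptotic expansion for the number $N_{g,d}$ of irreducible plane curves of degree $d$ and genus $g$ through $3d-1+g$ general points, uniformly in the range $C_0\,d\log d\le g<(d-1)(d-2)/2$. This range contains all but a proportion $O(\log d/d)$ of the possible genera. The expansion is the saddle-point expansion of G\"ottsche's generating function, which we continue analytically to $0\le q<1$. In the same range, almost all nodal curves through the given points are irreducible, and for this conclusion the order $d\log d$ is optimal. The proof uses floor diagrams and positivity.
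\end{abstract}

\maketitle

\section*{Introduction}

The primary Gromov--Witten invariants of the projective plane are the numbers
\[
 N_{g,d}=\langle H^2,\ldots,H^2\rangle_{g,\,3d-1+g,\,d}.
\]
They count irreducible curves of degree $d$ and geometric genus $g$ through $3d-1+g$ general points. Such a curve has
\[
 \delta=\tfrac12(d-1)(d-2)-g
\]
nodes. The Severi degree $N^{d,\delta}$ counts all $\delta$-nodal curves of degree $d$ through the same points, reducible ones included. These numbers can be computed recursively, from quantum cohomology in genus zero \cite{KM,RT} and by degeneration in general \cite{CH}. Their size is well understood at the two ends of the range of genera.

At the lower end, Di Francesco and Itzykson \cite{DI} predicted the growth of $N_{g,d}$ for fixed $g$; see also \cite{Zi}. Tian and Wei \cite{TW} obtained complete expansions for $g\le1$. Guo, Tian and Xu \cite{GTX} obtained them for every fixed $g$, with leading term
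\[
 N_{g,d}\sim a_{g,0}\,(3d-1+g)!\,e^{-dx_0}d^{(5g-7)/2}.
\]
They point out that their estimates give no asymptotics when $g$ varies with $d$.

At the upper end, $N^{d,\delta}$ is a polynomial in $d$ when $\delta$ is small compared with $d$ \cite{FM}. Put $\chi=(d+1)(d+2)/2$ and
\[
 \cP(q)=\sum_{i,j\ge1}ij^2q^{ij},\qquad \eta(q)=\prod_{i\ge1}(1-q^i),
\]
and let $q=q(p)$ be the inverse of $p=\cP(q)$. G\"ottsche \cite{Go} conjectured that there are formal series $B_1=1-q-5q^2+\cdots$ and $B_2=1+5q+2q^2+\cdots$ such that
\begin{equation}\label{eq:G}
 G_d(p):=q^{-\chi}B_1(q)^9B_2(q)^{-3d}\eta(q)^{-12}\cP'(q)^{-1/2}
\end{equation}
satisfies
\begin{equation}\label{eq:GYZ}
 N^{d,\delta}=[p^\delta]\,p^\chi G_d(p)\qquad(\delta\le d).
\end{equation}
The formula was proved by Tzeng \cite{Tz}, and its validity for $\delta\le d$ follows from Kool--Shende--Thomas \cite{KST}. Identity \eqref{eq:GYZ} concerns only $O(d)$ of the roughly $d^2/2$ genera. Here we determine the asymptotics of $N_{g,d}$ in all genera but $O(d\log d)$.

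\subsection{Main theorem}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\begin{theorem}\label{thm:main}
The series $B_1,B_2$ converge near $0$ and continue to positive real-analytic functions on $[0,1)$, so that $G_d(p)$ is defined for all $p>0$. There are constants $C_0,C_*$ such that \textup{(1)} and \textup{(2)} below hold uniformly for
\[
 C_0\,d\log d\le g<\tfrac12(d-1)(d-2).
\]
\begin{enumerate}
\item The function $\Psi(x)=\log G_d(e^x)+(3d+g)x$ has exactly one critical point $x_*$ on the half-line $q(e^x)\le d^{-C_*/d}$. Put $\Psi_k=\Psi^{(k)}(x_*)$. Then $\Psi_2\asymp\min(g,\delta)$, and for every $N\ge1$,
\begin{equation}\label{eq:main}
 N_{g,d}=\frac{e^{\Psi_0}}{\sqrt{2\pi\Psi_2}}
 \left(\sum_{k=0}^{N-1}b_k+O_N\bigl(\min(g,\delta)^{-N}+e^{-cg/d}\bigr)\right).
\end{equation}
Here $b_k=O_k(\min(g,\delta)^{-k})$ are the terms of Laplace's expansion of $\int e^{\Psi(x_*+\iu\theta)}d\theta$ at $\theta=0$. In particular,
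\[
 b_0=1,\qquad b_1=\frac{\Psi_4}{8\Psi_2^2}-\frac{5\Psi_3^2}{24\Psi_2^3}.
\]
\item We have $N^{d,\delta}=N_{g,d}\bigl(1+O(e^{-cg/d})\bigr)$.
\item The order $d\log d$ in \textup{(2)} is optimal: there are infinitely many pairs $(g,d)$ with $c\,d\log d\le g\le Cd\log d$ and $N^{d,\delta}\ge d^{1/2}N_{g,d}$.
\end{enumerate}
\end{theorem}

The proof gives convergent expressions for the continued functions, namely \eqref{eq:B} and \eqref{eq:h}. Corollary~\ref{cor:explicit} states an elementary consequence.

The argument has three steps. First, floor diagrams express the generating function of the Severi degrees as the partition function of a one-dimensional system. We show that this system can be cut wherever the Newton polygon is wide, and that its middle part contributes a single residue. Second, we determine the contributions of the two ends. A horizontal side is treated directly, and the vertex of the triangle is obtained by decomposing one trapezoid in two directions. Third, we extract coefficients and discard the reducible curves.

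Our encoding of floor diagrams by words is close to that of Liu \cite{Li}. Integer partitions attached to a side vertex of the polygon appear in the work of Liu and Osserman \cite{LO}. The residue has the form familiar from multiple points of generating functions in a fixed number of variables \cite{PW}; here the number of variables grows with $d$.

\subsection{Plan of the paper}

Section~\ref{sec:tools} sets up the model. Section~\ref{sec:cut} proves the cutting theorem, and Section~\ref{sec:wall} treats a horizontal side. Section~\ref{sec:gf} evaluates the generating function, and Section~\ref{sec:coef} proves Theorem~\ref{thm:main}. The numerical inequalities are verified in Appendix~\ref{app}.

\section{Floor diagrams and equilibria}\label{sec:tools}

For power series, $\phi\succeq\psi$ means that $\phi-\psi$ has nonnegative coefficients. Put
\[
 f(z)=\sum_{j\ge1}j^2z^j=\frac{z(1+z)}{(1-z)^3},\quad f_1=zf',\quad
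 F(\sigma)=f(e^{-\sigma}),\quad F_1(\sigma)=f_1(e^{-\sigma}).
\]
For $p>0$ we write
\[
 q(p)=e^{-s},\qquad \nu=(1+p)^{-1/3}\asymp\min(s,1).
\]
If $0<r<1$ and $f(r)\asymp p$, then $1-r\asymp\nu$ and $f_1(r)\asymp p/\nu$.

\subsection{Chains and words}

A \emph{chain} is a finite interval $K$ of integers. Its elements are called \emph{gaps}, and an end gap may be declared a \emph{wall}. A \emph{letter} is a pair $(I,j)$, where $I\subset K$ is a nonempty interval and $j\ge1$. It is \emph{short} if $|I|=1$ and \emph{long} otherwise, and it carries \emph{flux} $j$ through every gap of $I$. Its multiplicity is $\m(I,j)=j^2$, except that $\m(I,j)=0$ if $j\ge2$ and $I$ contains a wall. With $z_I=\prod_{k\in I}z_k$, define
\[
 P_l(z)=\sum_{I\ni l}\sum_{j\ge1}\m(I,j)z_I^j,\qquad
 Z_K(w)=[z^w]\prod_{l\in K}\frac1{p-P_l(z)}.
\]
If $l$ is not a wall, we write $P_l=f(z_l)+R_l$.

Thus $p^{|K|}Z_K(w)$ is a sum over \emph{configurations}. In each gap $l$ one writes a word whose letters contain $l$, the total flux through each gap $k$ must be $w_k$, and each letter has weight $\m(I,j)/p$. Normalizing the weights gives a probability measure. The word in gap $l$ has at most $w_l$ letters. Appending the letter $(I,1)$ shows that
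\begin{equation}\label{eq:append}
 Z_K(w-1_I)\le pZ_K(w).
\end{equation}

\begin{theorem}[{\cite[Theorem~3.6]{BM}, \cite{AB}, \cite[Sections~3--5]{BG}}]\label{thm:floor}
Let $\Delta$ be a convex lattice polygon whose row at height $k$ is $[0,\bar w_k]$, with $\bar w_k\in\mathbb Z$ for $0\le k\le h$. Let $\#\Delta$ be its number of lattice points. Let $N^{\Delta,\delta}$ count the $\delta$-nodal, possibly reducible, curves with Newton polygon $\Delta$ through $\#\Delta-1-\delta$ general points. Then
\[
 \cZ_\Delta(p):=\sum_\delta N^{\Delta,\delta}p^{\delta-\#\Delta}=\sum_wZ_{[0,h]}(w).
\]
Here $0$ and $h$ are walls, and $w$ runs over the sequences with $w_0=\bar w_0$ whose increments are a rearrangement of those of $\bar w$.
\end{theorem}

This is the floor diagram formula in different notation. Gap $l$ lies between floors $l$ and $l+1$. An elevator of weight $j$ crossing the gaps in $I$ is the letter $(I,j)$, written at the position of its marked point. The number of points is $h$ plus the number of letters. For the triangle $\bar w_k=d-k$ we write $\cZ_d(p)=\sum_\delta N^{d,\delta}p^{\delta-\chi}$. In this case the connected diagrams count the irreducible curves.

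\subsection{A single gap}

\begin{lemma}\label{lem:one}
Let $0<r<1$ and $a=f(r)$. Then
\[
 Q_r(z):=\frac{(1-z/r)f(z)^2}{a-f(z)}\succeq\frac{z^2}a,
\]
and $Q_r$ converges for $|z|<1$. Moreover,
\begin{equation}\label{eq:renewal}
 [z^v]\frac1{a-f(z)}=\frac{r^{-v}}{f_1(r)}\Bigl(1+O\bigl((1-r)^{-4}r^{v/2}\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $(1-z)^3(a-f)=a(1-z/r)(1-\alpha z)(1-\alpha'z)$, where $\alpha\alpha'=r$ and $\alpha+\alpha'=(6r-1-r^2)/(1+r)$. Since $|\alpha+\alpha'|\le1+r$, both $\alpha$ and $\alpha'$ lie in the closed unit disc. The first assertion now follows from
\[
 Q_r=\frac{z^2(1+z)^2}a\exp\sum_{n\ge1}\frac{3+\alpha^n+\alpha'^n}nz^n.
\]
For \eqref{eq:renewal}, move the Cauchy contour to $|z|=\sqrt r$.
\end{proof}

\subsection{Equilibria}

We also use \emph{deformed} chains. In these, the multiplicities of long letters are multiplied by numbers in $[0,1]$, and $p$ is replaced in gap $l$ by some $p_l\in[p,1.005p]$.

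Suppose $K$ has at most one wall. Write $z_k=e^{-\sigma_k}$ and $\sigma_I=\sum_{k\in I}\sigma_k$. The function $\sum p_l\sigma_l+\sum\m(I,j)e^{-j\sigma_I}/j$ is strictly convex and proper on its domain of convergence. So the equations $P_l(z)=p_l$ have a unique positive solution, the \emph{equilibrium}. At this point put
\[
 M_{kl}=z_k\partial_kP_l,\qquad \Phi_K(w)=\frac{z^{-w}}{\det M}.
\]
Note that $M=\sum_Ig_I1_I1_I^{\mathsf T}$ with $g_I=\sum_jj\,\m(I,j)z_I^j$, so $M$ is positive definite.

Define $\zeta<\rho$ by
\[
 f(\zeta)=0.34p,\qquad f(\rho)=1.01p.
\]
Then $\log(\rho/\zeta)\asymp\nu$, and Lemma~\ref{lem:num}(a) gives $\log\zeta/\log\rho\le(1.01/0.34)^{1/3}<1.44$. By convexity of $f$,
\begin{equation}\label{eq:Qrho}
 Q_r(\rho)\le f(\rho)^2/f_1(r)\le C\nu p\qquad(\zeta\le r\le\rho).
\end{equation}

\begin{lemma}\label{lem:contr}
Consider a deformed chain $K$ without walls, and put $X_k=f(z_k)$.
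\begin{enumerate}
\item[(a)] $R_l(\rho,\ldots,\rho)\le0.652p$. Hence the equilibrium lies in $[\zeta,\rho]^K$.
\item[(b)] On this box, $\sum_k e^{c\nu|k-l|}\,\partial R_l/\partial X_k\le0.9$.
\item[(c)] The numbers $\beta_i=\sum_{n>i}(n-i)f_1(\zeta\rho^{n-1})/f_1(\zeta)$ satisfy $\sum_{i\ge1}\beta_i\le0.675$ and $\sum_{i\ge1} i\beta_i\le C/\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $n$ intervals of length $n$ contain $l$, and $\sum_{n\ge2}n^{-2}<0.645$. So (a) follows from $f(\rho^n)\le n^{-3}f(\rho)$. For small $c$ we have $e^{c\nu|I|}F_1(\sigma_I)\le F_1(0.99\sigma_I)$. By Lemma~\ref{lem:num}(b) and (c), an interval $I$ therefore contributes to the sum in (b) at most
\[
 \sum_{k\in I}\frac{F_1(0.99\sigma_I)}{F_1(\sigma_k)}
 \le\frac{1.03}{0.99^4}\sum_{k\in I}\frac{\sigma_k^4}{\sigma_I^4}\le1.33\,|I|^{-3}.
\]
This proves (b). Finally, $f_1(\zeta\rho^{n-1})/f_1(\zeta)\le1.03\cdot1.44^4(n+0.44)^{-4}$, and this ratio is also $O(n^{-4}e^{-c\nu n})$. Lemma~\ref{lem:num}(d) gives (c).
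\end{proof}

We have $M=(1+\partial R/\partial X)\operatorname{diag}(f_1(z_k))$. By (b) and the Neumann series,
\begin{equation}\label{eq:Minv}
 |(M^{-1})_{kl}|\le C\nu p^{-1}e^{-c\nu|k-l|}
\end{equation}
for chains without walls, and the same holds for principal submatrices of $M$. Define $\kappa$ and $B>0$ by
\begin{equation}\label{eq:B}
 \kappa=qB^2=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log\sum_{n\ge1}f_1(q^n)\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)}\,d\theta\right).
\end{equation}

\section{Cutting a chain}\label{sec:cut}

Let $K$ be a chain, $w\in\mathbb Z_{\ge0}^K$, and $D\ge\max(|K|,\max w_k)$. A \emph{neck} with margin $\ell$ is an interval $J_0\subset K$ without walls such that $|J_0|\ge3\ell$ and, on $J_0$, $w_k\ge\ell$ and $|w_{k+1}-w_k|\le1$. Its \emph{core} is obtained by removing the first $\ell$ and the last $\ell$ gaps. Let $K^\pm$ be the two components of the complement of the core in $K$. We assume
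\begin{equation}\label{eq:hyp}
 \nu\ell\ge C_1\log D
\end{equation}
for a large constant $C_1$. In particular $1/\nu\le D$ and $p\le D^3$. We write $\eps$ for any quantity that is $O(e^{-c\nu\ell})$, and $X\approx Y$ for $X=(1+\eps)Y$. By \eqref{eq:hyp}, bounded powers of $D$ are absorbed into $\eps$.

\begin{theorem}\label{thm:cut}
Under these assumptions,
\[
 Z_K(w)\approx\Phi_{J_0}(w)\,\frac{Z_{K^-}(w)}{\Phi_{J_0\cap K^-}(w)}\,\frac{Z_{K^+}(w)}{\Phi_{J_0\cap K^+}(w)}.
\]
\end{theorem}

To prove this, we multiply the multiplicities of the long letters meeting the core by $t\in[0,1]$, and we let $p_l\in[p,1.005p]$. All estimates below are uniform in $t$ and $(p_l)$. Note that shrinking $I$ never decreases $\m(I,j)$.

\subsection{Regularized gaps}

For $l\in J_0$, write $f=f(z_l)$ and
\begin{gather*}
 E_l=\frac1{p_l-P_l}=\sum_{N\ge0}\frac{f^N}{(p_l-R_l)^{N+1}},\\
 E_l^+=\frac{f^2E_l}{(p_l-R_l)^2},\qquad
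 E_l^-=\frac1{1-z_l/\rho}\cdot\frac1{p_l-R_l-f/10}.
\end{gather*}
The series $E_l^+$ counts words with at least two short letters. In $E_l^-$, short letters are damped, and a \emph{reservoir} carries an additional flux $\gamma_l\ge0$ with weight $\rho^{-\gamma_l}$.

Let $f(r_l)=p_l$, so that $\log(\rho/r_l)\asymp\nu$. The series $E_l^+$ is $f^2/(p_l-f)$ times a nonnegative series. Hence Lemma~\ref{lem:one} gives the first of the relations
\begin{equation}\label{eq:pos}
 (1-z_l/\rho)E_l^\pm\succeq0,\qquad 0\preceq E_l-E_l^+\preceq10E_l^-,
\end{equation}
and the second is clear. Let $\tilde E_l$ be $E_l^-$ with $r_l$ in place of $\rho$. Lemma~\ref{lem:one} also gives
\[
 \frac1{1-z_l/r_l}\preceq D^C\frac{p_l}{p_l-f},\qquad
 \frac{(z_l/r_l)^2}{1-z_l/r_l}\preceq D^C\frac{f^2}{p_l(p_l-f)}.
\]
In degrees at most $w$ we have $p_lE_l^2\preceq(D+1)E_l$. So in these degrees,
\begin{equation}\label{eq:comp}
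 E_l^-\preceq\tilde E_l\preceq D^CE_l,\qquad (z_l/r_l)^2\tilde E_l\preceq D^CE_l^+.
\end{equation}

Let $J=(k_-,k_+)$ be an interval with $k_\pm\in J_0$ that contains all gaps within distance $\ell/2$ of the core. The \emph{depth} of $l$ is $\dep l=\min(l-k_-,k_+-l)$. For $S\subset J$, put
\[
 \Omega=\prod_{l\notin J}E_l\prod_{l\in J\setminus S}E_l^+\prod_{l\in S}E_l^-,\qquad
 Z^S=[z^w]\Omega,\qquad \mu(\phi)=\mu^S(\phi)=\frac{[z^w]\phi\Omega}{Z^S}.
\]
Let $\Theta_l=-\partial_{p_l}\log\Omega\succeq0$ and $\mu_l(\phi)=\mu(\Theta_l\phi)$. In the probability measure defined by $Z^S$, the expected number of occurrences of a long letter $(I,j)$ in the word of gap $l$ is $\m(I,j)\mu_l(z_I^j)$. Words have at most $D$ letters, so
\begin{equation}\label{eq:mul}
 \mu_l(\phi)\le(D+1)\mu(\phi)/p\qquad(\phi\succeq0).
\end{equation}
Put $L=\lceil L_0/\nu\rceil$, where $L_0$ is a large constant chosen before $C_1$.

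\begin{lemma}\label{lem:ineq}
Let $\phi\succeq0$.
\begin{enumerate}
\item[(a)] $\mu(z_l\phi)\le\rho\,\mu(\phi)$ for $l\in J$.
\item[(b)] If $l\in J$ and $i=|l-k_\pm|\ge1/\nu$, then
\[
 \sum_{I\ni l,k_\pm}\sum_jj\,\m(I,j)\mu(z_I^j\phi)\le Cpe^{-c\nu i}\mu(\phi).
\]
\item[(c)] $\mu(R_l\phi)\le0.655p\,\mu(\phi)$ if $\dep l\ge L$.
\item[(d)] The sum of $j\,\m(I,j)\mu(z_I^j)$ over the letters with $|I\cap J|\ge\ell/20$ is $\eps p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:pos}. For (b), consider $k_-$. The gaps $k_\pm$ are not modified, so $\mu(P_{k_\pm}\phi)\le p_{k_\pm}\mu(\phi)$. If $k_+\notin I$, delete the last $i$ gaps of $I$. This map is injective and produces a letter containing $k_-$. By (a), such letters contribute at most $p_{k_-}\max_j(j\rho^{ji})\mu(\phi)$. If $k_+\in I$, delete $J$ from $I$. This leaves two letters, containing $k_-$ and $k_+$. Such letters contribute at most $Cp^2e^{-c\nu|J|}\mu(\phi)$, and the extra factor $p$ is absorbed because $|J|\ge\ell$. Parts (c) and (d) follow from (a), (b) and Lemma~\ref{lem:contr}(a).
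\end{proof}

The next lemma is the central estimate. It rests on the fact that letters written in other gaps cannot supply the whole flux through a given gap.

\begin{lemma}\label{lem:site}
If $k\in S$ and $\dep k\ge2L$, then $Z^S\le e^{-c\nu\ell}Z^{S\setminus\{k\}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp},
\[
 Z^{S\setminus\{k\}}\ge D^{-C}Z^S\,\EE\bigl[(\rho/r_k)^{\gamma_k}1_{\gamma_k\ge2}\bigr].
\]
Since $\gamma_k\le w_k$, it suffices to prove $\EE\gamma_k\ge0.01w_k$.

Let $v_l$ be the expected flux of the short letters in gap $l$. We claim that for $\dep l\ge L$ there is a sequence $(u_j)_{j\ge0}$ such that
\begin{equation}\label{eq:u}
 \mu_l(z_l^j)\le u_j,\qquad u_j\zeta^{-j}\text{ is nondecreasing},\qquad \sum_jj^3u_j\le v_l+C/\nu.
\end{equation}
If $l\in S$, then $\Theta_l=(p_l-R_l-f/10)^{-1}$, and Lemma~\ref{lem:ineq}(a),(c) allow us to take $u_j=C\rho^j/p$. If $l\notin S$, take $u_j=\mu(E_l^+z_l^j)+C'\rho^j/p$ with $C'$ large. The first property holds because $\Theta_l-E_l^+=3(p_l-R_l)^{-1}+f(p_l-R_l)^{-2}$. The third follows from $v_l\ge\mu_l(f_1(z_l))$, a consequence of
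\begin{equation}\label{eq:dE}
 \partial_fE_l^+=\Theta_lE_l^++2f(p_l-R_l)^{-3}.
\end{equation}
For the second, Lemma~\ref{lem:ineq}(c) gives
\[
 \mu\bigl((0.34p-f)E_l\phi\bigr)\le\mu\bigl((p_l-P_l)E_l\phi\bigr)=\mu(\phi)\qquad(\phi\succeq0).
\]
Take $\phi=Q_\zeta(z_l)z_l^j(p_l-R_l)^{-2}$ and use \eqref{eq:Qrho}. This yields $\mu((1-z_l/\zeta)E_l^+z_l^j)\le C\nu\rho^j/p$. Since $\rho/\zeta-1\ge c\nu$, the claim follows. It implies
\begin{equation}\label{eq:mul1}
 \mu_l(1)\le u_0\le(v_l+C/\nu)/f_1(\zeta)\le C\nu w_l/p.
\end{equation}

We now bound the expected flux through $k$ of all letters. Those with $|I\cap J|\ge\ell/20$ contribute $\eps$, by \eqref{eq:mul} and Lemma~\ref{lem:ineq}(d). The others fall into four classes.

\emph{Letters written at depth less than $L$.} Suppose the letter is written to the left of $k_-+L$. Delete its last $i=k-k_--L\ge L$ gaps, which lie in $J$. The result is a long letter through $k_-+L$. By Lemma~\ref{lem:ineq}(a), these letters contribute at most $\rho^i(w_k+i)\le Ce^{-cL_0}w_k$. The other side is symmetric.

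\emph{Letters with $I\not\subset J$, written at depth at least $L$.} By Lemma~\ref{lem:ineq}(b) and \eqref{eq:mul1}, those containing $k_-$ contribute at most
\[
 C\nu\sum_{l\in J} e^{-c\nu\max(l-k_-,\,k-k_-)}(w_k+|l-k|)\le Ce^{-cL_0}w_k.
\]
The same holds for $k_+$.

\emph{Letters with $I\subset J$, written in gap $k$.} Since $k\in S$, they contribute at most $Cp^{-1}\sum_nnf_1(\rho^n)\le C/\nu$.

\emph{Letters with $I\subset J$, written in a gap $l\ne k$ of depth at least $L$.} Put $i=|l-k|$. Gap $l$ contributes at most
\[
 \sum_jj^3u_j\sum_{n>i}(n-i)\rho^{j(n-1)}\le\beta_i\sum_jj^3u_j\le\beta_i(v_l+C/\nu).
\]
The first step is Chebyshev's inequality for the weights $j^3\zeta^j$: the sequence $u_j\zeta^{-j}$ increases and the inner sum decreases. Let $A_i$ be the contribution of all gaps $l\ge k+i$ to this class. The letters counted by $A_i$ are long and pass through $k+i$, so $v_{k+i}\le w_k+i-A_i$. Therefore
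\[
 w_k-A_{i+1}\le(1+\beta_i)(w_k-A_i)+\beta_i(i+C/\nu).
\]
Since $A_i=0$ for large $i$, Lemma~\ref{lem:contr}(c) gives
\[
 A_1\le(1-e^{-0.675})w_k+C/\nu\le0.491w_k+C/\nu.
\]
The gaps $l<k$ satisfy the same bound.

Altogether, $\EE\gamma_k\ge(0.018-Ce^{-cL_0})w_k-C/\nu\ge0.01w_k$.
\end{proof}

\begin{lemma}\label{lem:good}
The interval $J$ can be chosen, independently of $t$ and $(p_l)$, so that $Z^\emptyset\approx Z_K(w)$.
\end{lemma}

\begin{proof}
Let $J_1$ be $J_0$ without its ends, and let $J_{i+1}$ consist of the gaps of depth at least $2L$ in $J_i$. By \eqref{eq:hyp}, we may use $J=J_i$ for all $i\le3+\log_2D$. Call a gap \emph{bad} if its word has fewer than two short letters. By \eqref{eq:pos}, Lemma~\ref{lem:site} and \eqref{eq:comp}, the probability in $Z_K(w)$ that $S$ is the set of bad gaps of $J_i$ is at most
\[
 10^{|S|}Z^S/Z_K(w)\le D^{C|S|}e^{-c\nu\ell|S\cap J_{i+1}|}.
\]
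The sum over nonempty $S$ with $|S\cap J_{i+1}|\ge|S|/2$ is $\eps$. So, with probability $1-\eps$, the number of bad gaps is at least halved at each step, and the last interval contains none.
\end{proof}

From now on, $J$ is this interval and $\mu=\mu^\emptyset$.

\begin{corollary}\label{cor:count}
In the undeformed chain, let $n_k$ and $N_k$ be the numbers of letters and of short letters written in a gap $k$ of the core. Then $\EE\,10^{-N_k}=\eps$ and $\Pr(n_k>C\nu w_k)=\eps$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:good}, we may restrict to configurations with no bad gap in $J\setminus\{k\}$. Weighting these by $10^{-N_k}$ gives a total of at most $Z^{\{k\}}=\eps Z^\emptyset$. Next, in degrees at most $w$,
\[
 p^{-n-1}P_k^n\preceq(\rho/\zeta)^{w_k}p^{-n}\bigl(f(\zeta z_k/\rho)+R_k\bigr)^nE_k^-.
\]
So the configurations with $n_k=n$ have weight at most $e^{C\nu w_k}0.995^nZ^{\{k\}}$.
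\end{proof}

\subsection{Localization at the equilibrium}

Let $\hat z$ be the equilibrium of the deformed chain $J_0$.

\begin{lemma}\label{lem:ratio}
If the monomial $z^a$ involves only gaps within distance $\ell/4$ of the core, then $|\mu(z^a)-\hat z^a|\le\eps|a|\rho^{|a|}$.
\end{lemma}

\begin{proof}
Let $J^\circ=\{l:\dep l\ge2L\}$ and $\mu^\#=\sum_{l\in J^\circ}(Z^{\{l\}}/Z^\emptyset)\mu^{\{l\}}$. This functional satisfies Lemma~\ref{lem:ineq}(a),(c), and $\mu^\#(1)=\eps$. Since $(p_l-P_l)E_l^+=f^2(p_l-R_l)^{-2}\preceq CpE_l^-$, we have
\begin{equation}\label{eq:harm}
 0\le\mu\bigl((p_l-P_l)\phi\bigr)\le Cp\,\mu^\#(\phi)\qquad(l\in J^\circ,\ \phi\succeq0).
\end{equation}

Suppose that for some $T\ge1$ and $\rho_l^\pm\in[0,\rho]$,
\begin{equation}\label{eq:ind}
 \rho_l^-\mu(\phi)-T\rho\,\mu^\#(\phi)\le\mu(z_l\phi)\le\rho_l^+\mu(\phi)+T\rho\,\mu^\#(\phi)
\end{equation}
for all $l\in J^\circ$ and $\phi\succeq0$. This holds with $\rho_l^-=0$, $\rho_l^+=\rho$ and $T=1$. We show how to improve it.

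Let $R_l^\circ$ be the part of $R_l$ with $I\subset J^\circ$, and put $\omega_l=e^{-c\nu\dep l}$ with $c$ small. By Lemma~\ref{lem:ineq}(a),(b), we have $\mu((R_l-R_l^\circ)\phi)\le C\omega_lp\,\mu(\phi)$. Define $r_l^\pm\in[\zeta,\rho]$ by
\[
 f(r_l^+)=p_l-R_l^\circ(\rho^-),\qquad
 f(r_l^-)=\max\bigl(0.34p,\ p_l-R_l^\circ(\rho^+)-C\omega_lp\bigr).
\]
Iterating \eqref{eq:ind} bounds $\mu(z^a\phi)$ above and below by $(\rho^\pm)^a\mu(\phi)$, with error $T|a|\rho^{|a|}\mu^\#(\phi)$. Together with \eqref{eq:harm} and Lemma~\ref{lem:ineq}(c), this gives
\[
 \pm\mu\bigl((f(r_l^\pm)-f(z_l))\phi\bigr)\ge-CTp\nu^{-1}\mu^\#(\phi).
\]
Replace $\phi$ by $Q_{r_l^\pm}(z_l)(p_l-R_l)^{-2}\phi$. By \eqref{eq:Qrho},
\[
 \pm\mu\Bigl((1-z_l/r_l^\pm)\frac{f^2}{(p_l-R_l)^2}\,\phi\Bigr)\ge-CT\mu^\#(\phi).
\]
The fraction differs from $1$ by $(p_l-P_l)\bigl((p_l-R_l)^{-1}+f(p_l-R_l)^{-2}\bigr)$. By \eqref{eq:harm}, it can be removed at the cost of $C\mu^\#(\phi)$. Hence \eqref{eq:ind} holds with $r^\pm$ and $CT$ in place of $\rho^\pm$ and $T$.

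We also have $f(\hat z_l)=p_l-R_l^\circ(\hat z)+O(\omega_lp)$. By Lemma~\ref{lem:contr}(b) and induction, after $i\ge1$ steps,
\[
 |f(\rho_l^\pm)-f(\hat z_l)|\le Cp\,(0.9^i+\omega_l),\qquad T=C^i.
\]
Take $i=\lfloor c'\nu\ell\rfloor$, with $c'$ so small that $T\mu^\#(1)=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Put $\Phi=\Phi_{J_0}(w)$ and $\hat\mu_l(\phi)=-\Phi^{-1}\partial_{p_l}(\Phi\,\phi(\hat z))$. The number $\Phi\,\phi(\hat z)$ is the local residue at $\hat z$ of $\phi z^{-w}\prod_l(P_l-p_l)^{-1}dz_l/z_l$. Differentiation and integration by parts give
\[
 \partial_t\log\Phi=\sum_l\hat\mu_l(\partial_tP_l),\qquad w_k=\sum_l\hat\mu_l(z_k\partial_kP_l).
\]
Differentiating $\Omega$ gives, for $k\in J^\circ$,
\[
 \partial_t\log Z^\emptyset=\sum_l\mu_l(\partial_tP_l),\qquad w_k=\sum_l\mu_l(z_k\partial_kP_l)+\eps.
\]
The error comes from the last term of \eqref{eq:dE} and is at most $C\nu^{-1}Z^{\{k\}}/Z^\emptyset$.

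Let $z^a$ be as in Lemma~\ref{lem:ratio}, and regard $e=\mu(z^a)-\hat z^a$ as a function of $p_l\in[p,1.005p]$. By the bound on the lengths of words and by \eqref{eq:Minv}, we have $|e''|\le D^C|a|^2\rho^{|a|}p^{-2}$. Interpolating between $e$ and $e''$ gives $|e'|\le\eps|a|^2\rho^{|a|}/p$. With $h_l=\mu_l(1)-\hat\mu_l(1)=O(D^C/p)$, we obtain
\[
 (\mu_l-\hat\mu_l)(z^a)=h_l\hat z^a+\mu_l(1)e-e'=h_l\hat z^a+\eps|a|^2\rho^{|a|}/p.
\]

Now subtract the two formulas for $w_k$. Letters of length at least $\ell/20$ are negligible, by \eqref{eq:mul} and Lemma~\ref{lem:ineq}(d) for $\mu_l$, and because $\hat z\le\rho$ for $\hat\mu_l$. Thus $(Mh)_k=\eps$ within distance $\ell/8$ of the core, while $(Mh)_k=O(D^C)$ on all of $J_0$. By \eqref{eq:Minv}, $h_l=\eps/p$ within distance $\ell/16$ of the core. Subtracting the two formulas for $\partial_t$ then gives $\partial_t\log(Z^\emptyset/\Phi)=\eps$.

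By Lemma~\ref{lem:good}, the values of $Z_K/\Phi$ at $t=0$ and $t=1$ agree up to a factor $1+\eps$. At $t=0$, both $Z_K$ and $\Phi$ factor over $K^-$, $K^+$ and the single gaps of the core. Formula \eqref{eq:renewal} for these gaps completes the proof.
\end{proof}

\begin{lemma}\label{lem:free}
Let $w'$ be the sequence of length $2\ell$ obtained from $w|_{J_0}$ by deleting the core. Then
\[
 \Phi_{J_0}(w)\approx\Phi_{[1,2\ell]}(w')\prod_{k\in\mathrm{core}}\kappa^{-1}q^{-w_k}.
\]
\end{lemma}

\begin{proof}
Suppose two chains without walls coincide within distance $i$ of a gap $k$. Subtracting their equations and using Lemma~\ref{lem:contr}(b) shows that their values of $\log z_k$ differ by $O(e^{-c\nu i})$. This also applies to the infinite chain $\mathbb Z$ with its solution $z_k=q$. It proves the assertion for the factors $z^{-w}$.

Write $\det M$ as the product of the pivots $1/(M_{\le k}^{-1})_{kk}$, where $M_{\le k}$ is the submatrix on the gaps up to $k$. By the Neumann series used in \eqref{eq:Minv}, a pivot is determined up to a factor $1+\eps$ by the entries within distance $\ell/4$ of $k$. So the pivots outside the core agree with those of $[1,2\ell]$. Those in the core agree with the limiting pivot of the Toeplitz matrix with entries $\sum_{n>|k-l|}(n-|k-l|)f_1(q^n)$. By Szeg\H o's theorem, this limit is the geometric mean of the symbol, which is $\kappa$.
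\end{proof}

\section{The wall}\label{sec:wall}

Let $A=[0,\ell]$ be the undeformed chain whose only wall is $0$, with $\ell\ge1/\nu$. Let $z$ be its equilibrium, and let $f(r)=p$. Put
\[
 x_i=z_0\cdots z_i,\qquad\Pi_k=\sum_{i<k}x_i.
\]
A superscript $\circ$ now denotes the contribution of the intervals not containing $0$. The equations become
\[
 \sum_ix_i=p,\qquad f(z_k)+R_k^\circ=\Pi_k\quad(1\le k\le\ell).
\]
Thus $z_k\le r$ for $k\ge1$, the sequence $\Pi_k$ is increasing and concave, and $p-\Pi_k\le r^kp$.

Let $\bar\Pi_I$ be the mean of $\Pi$ over $I\subset[1,\ell]$. Then
\begin{equation}\label{eq:concave}
 \sum_{I\ni k,\ |I|=n}\bar\Pi_I\le n\Pi_k.
\end{equation}
To see this, extend $\Pi$ by a constant to the right and apply Jensen's inequality. For $n\le k$ there are $n$ intervals, with mean position $k$. For $n>k$ there are $k$ intervals, with mean position $(k+n)/2$, and $\Pi_i/i$ decreases.

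By Lemma~\ref{lem:num}(a) and convexity, $F(\sigma_I)\le|I|^{-3}\bar\Pi_I$. So $R_k^\circ\le0.645\Pi_k$, and
\begin{equation}\label{eq:apriori}
 0.35\Pi_k\le f(z_k)\le\Pi_k,\qquad \Pi_k\ge cp\min(1,\nu k).
\end{equation}

\begin{lemma}\label{lem:hol}
Consider $A$, or a chain of length at most $2\ell$ without walls. Its equilibrium extends holomorphically to $|\log(p'/p)|\le c$. On this disc,
\[
 \sum_k\Bigl|\log\frac{z_k(p')}{z_k(p)}\Bigr|\le C\nu\ell,\qquad
 \Bigl|\log\frac{\det M(p')}{\det M(p)}\Bigr|\le C\ell.
\]
\end{lemma}

\begin{proof}
We find norms $\|\cdot\|$ on the source and $\|\cdot\|'$ on the target of the map $\xi\mapsto(P_k(ze^\xi)-p)_k$ such that the map is bounded by $C$ on $\|\xi\|\le c$, and
\[
 \|M^{-1}\|\le C,\qquad\|(p,\ldots,p)\|'=1,\qquad\sum_k|\xi_k|\le C\nu\ell\|\xi\|.
\]
Cauchy's estimates and the inverse function theorem then give the continuation, with $\|M(p)^{-1}M(p')-1\|\le1/2$. Both bounds follow.

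Without walls, take $\|\xi\|=\max|\xi_k|/\nu$ and $\|h\|'=\max|h_k|/p$, and use \eqref{eq:Minv}. The same norms work for $A$ when $p$ is bounded. In that case $M\ge cp$ as a quadratic form by \eqref{eq:apriori}, and $M_{kl}\le Cpe^{-c|k-l|}$. Conjugating by $\operatorname{diag}(e^{\pm c'k})$ changes $M$ by $O(c'p)$ in operator norm. For small $c'$ this gives $|(M^{-1})_{kl}|\le Cp^{-1}e^{-c'|k-l|}$.

Now let $p$ be large. By \eqref{eq:apriori}, all $\sigma_k$ with $k\ge1$ are small, and $t_i:=\sigma_1+\cdots+\sigma_i\le C(1+\nu i)$. Take
\[
 \|\xi\|=\max\Bigl(|\xi_0|,\max_{k\ge1}\frac{|\xi_k|}{\sigma_k}\Bigr),\qquad
 \|h\|'=\max\Bigl(\frac{|h_0|}p,\max_{k\ge1}\frac{|h_k-h_0|}{\Pi_k}\Bigr).
\]
The map is bounded because of \eqref{eq:concave}, $F(\sigma_I/2)\le C|I|^{-3}\bar\Pi_I$, and $\sum_{i<k}x_ie^{ct_i}\le C\Pi_k$. It remains to bound $M^{-1}$.

Let $F(\sigma_k^0)=\Pi_k$, so that $1\le\sigma_k/\sigma_k^0\le1.44$ and $1.99\le\Pi_k(\sigma_k^0)^3\le2$. Apply Lemma~\ref{lem:num}(b), and Lemma~\ref{lem:num}(c) with weights $\sigma_k^0$. This gives
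\[
 \sum_{k\in I}\Pi_k\frac{F_1(\sigma_I)}{F_1(\sigma_k)}\le1.03\cdot1.23\cdot\frac2{(\sigma_I^0)^3}\le1.3\,|I|^{-3}\bar\Pi_I.
\]
By \eqref{eq:concave}, $\sum_k\Pi_k\,\partial R_l^\circ/\partial X_k\le0.9\Pi_l$. Hence
\begin{equation}\label{eq:Mcirc}
 \max_{k\ge1}|\xi_k|/\sigma_k\le C\max_{k\ge1}|(M^\circ\xi)_k|/\Pi_k.
\end{equation}
With $u_i=\xi_0+\cdots+\xi_i$, we have $(M\xi)_k=(M^\circ\xi)_k+\sum_{i\ge k}x_iu_i$.

Let $\|h\|'\le1$. After subtracting $M(h_0/p,0,\ldots,0)^{\mathsf T}$, we may assume $h_0=0$ and $\|h\|'\le2$. Solve $M^\circ\xi'=h$ with $\xi_0'=0$. Then $\|\xi'\|\le C$ and $|u_i'|\le Ct_i$. Put $v_i=u_i'$ for $i\le T/\nu$ and $v_i=0$ otherwise. Solve $(M\xi'')_k=\sum_{i\ge k}x_iv_i$. Taking differences in $k$ gives
\[
 x_iu_i''+\sum_{j\ne i}f_1(e^{-|t_i-t_j|})(u_i''-u_j'')=x_iv_i.
\]
By the maximum principle, $\max|u_i''|\le\max|v_i|\le CT$. Also $(M^\circ\xi'')_k=\sum_{i<k}x_i(u_i''-v_i)$, so \eqref{eq:Mcirc} gives $\|\xi''\|\le CT$. Finally,
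\[
 \|M(\xi'-\xi'')-h\|'\le Cp^{-1}\sum_{i>T/\nu}x_it_i\le\tfrac12
\]
for a large constant $T$. Iterating gives $\|M^{-1}\|\le C$.
\end{proof}

\begin{lemma}\label{lem:wide}
Fix $p_0>0$, and allow constants to depend on it. Let $p\ge p_0$, $a\ge(2\ell/\nu)^C$, and $w_k=a-\iota k$ with $\iota\in\{0,\pm1\}$. Then $Z_A(w)=\Phi_A(w)(1+O(a^{-1/4}))$.
\end{lemma}

\begin{proof}
Let $H$ denote bounded powers of $2\ell/\nu$. We may assume $H\le a^{0.001}$.

We first show that $y=M^{-1}(1,\ldots,1)^{\mathsf T}$ satisfies $y_k\ge1/H$. Suppose $y\ge0$, and put $y_I=\sum_{k\in I}y_k$. The equations $\sum_{I\ni k}g_Iy_I=1$ imply, for $k<\ell$,
\[
 e_k:=\sum_{\max I=k}g_Iy_I=\sum_{\min I=k+1}g_Iy_I.
\]
Removing the gap $k$ from $I$ gives $e_k\le re_{k-1}+M_{kk}y_k$ and $e_{k-1}\le re_k+M_{kk}y_k$ for $1\le k<\ell$. Splitting $I$ at $k$ gives $1\le H(e_{k-1}+e_k)$. Hence $y_k\ge1/H$. At the ends, $1\le e_{\ell-1}+M_{\ell\ell}y_\ell\le2M_{\ell\ell}y_\ell$ and $z_0y_0=e_0\ge f_1(z_1)y_1$. For every $p>0$, these inequalities show that $y\ge0$ implies $y>0$. Since $M/p\to1$ as $p\to0$, continuity shows that $y>0$ for all $p$. This proves the claim. It follows that $\bar y=M^{-1}w$ satisfies $a/H\le\bar y_k\le Ha$.

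For $y\ge0$, let $S_y$ be the compound Poisson vector with
\[
 \log\EE e^{\xi\cdot S_y}=\sum_ly_l(P_l(ze^\xi)-p).
\]
It has mean $My$. Writing $(p-P_l)^{-1}$ as a Laplace integral gives
\[
 Z_A(w)=z^{-w}\int_{y\ge0}\Pr(S_y=w)\,dy=\Phi_A(w)\int\Pr(S_y=w)\,dv,\qquad v=w-My.
\]
Chernoff's bound gives $\Pr(S_y=w)\le\exp\bigl(-|v|^2/(H(a+|v|))\bigr)$. So the region $|v|\ge a^{0.51}$ contributes $O(e^{-a^{0.01}})$.

Let $|v|\le a^{0.51}$, and let $\Sigma$ be the covariance of $S_{\bar y}$. Its eigenvalues lie in $[a/H,Ha]$, and $y_k=\bar y_k(1+O(a^{-0.48}))>0$. Use Fourier inversion on the contour $\xi=\Sigma^{-1}v+\iu\theta$. The short letters with $j=1$ bound the integrand by $e^{-a|\theta|^2/H}$ times its value at $\theta=0$. So $|\theta|\ge a^{-0.49}$ is negligible. On the remaining part $|\xi|\le a^{-0.48}$, and the exponent is $-\xi\cdot v+\frac12\xi\cdot\Sigma\xi+O(a^{-0.4})$. Thus $\Pr(S_y=w)$ is $1+O(a^{-1/4})$ times the density at $v$ of the centered Gaussian with covariance $\Sigma$. Integrating in $v$ proves the lemma.
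\end{proof}

\section{The generating function}\label{sec:gf}

\begin{theorem}\label{thm:gf}
The series $B_1,B_2$ continue to positive analytic functions on $[0,1)$, and $B_2=B$. There is a constant $C_2$ such that, for $d\ge3$,
\begin{equation}\label{eq:gf}
 \cZ_d(p)=G_d(p)\bigl(1+O(e^{-c\nu d})\bigr)\qquad\text{if }\nu d\ge C_2\log d.
\end{equation}
Write $G_d=q^{-\chi}B^{-3d}\alpha$. The functions $s$, $\log B$ and $\log\alpha$ extend holomorphically to $|\log(p'/p)|\le c$. They vary there by $O(\nu)$, $O(1)$ and $O(\nu^{-1}\log^2(2/\nu))$, respectively.
\end{theorem}

\begin{proof}
\emph{Step 1: end factors.} Fix $\ell$. In the setting of Theorem~\ref{thm:cut}, let $w^\pm$ be the restriction of $w$ to $J_0\cap K^\pm$, read towards the core and followed by its mirror image. By symmetry, $\Phi_{[1,2\ell]}(w')^2=\Phi_{[1,2\ell]}(w^-)\Phi_{[1,2\ell]}(w^+)$. So Theorem~\ref{thm:cut} and Lemma~\ref{lem:free} give
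\begin{equation}\label{eq:ends}
 Z_K(w)\approx\mathcal E^-\mathcal E^+\prod_{k\in K}\kappa^{-1}q^{-w_k},
\end{equation}
where
\[
 \mathcal E^\pm=\frac{Z_{K^\pm}(w)\,\Phi_{[1,2\ell]}(w^\pm)^{1/2}}{\Phi_{J_0\cap K^\pm}(w)}\prod_{k\in K^\pm}\kappa q^{w_k}.
\]
Let $W_\iota(a)$ be this factor for the end $A=[0,\ell]$ with $w_k=a-\iota k$. Let $V$ be the factor for an end with widths $0,1,\ldots,2\ell-1$. For the triangle, with $d\ge20\ell$ and subject to \eqref{eq:hyp},
\begin{equation}\label{eq:tri}
 q^\chi\cZ_d\approx W_1(d)\,V\,B^{-2(d+1)}.
\end{equation}

\emph{Step 2: a trapezoid in two directions.} Let $\Delta$ have vertices $(0,0)$, $(a+b,0)$, $(a,b)$ and $(0,b)$. Assume $a,b\ge20\ell$, and assume \eqref{eq:hyp} with $D=a+b+1$. Then
\[
 q^{\#\Delta}\cZ_\Delta\approx W_1(a+b)W_{-1}(a)B^{-2(b+1)}.
\]
Exchanging the coordinates leaves $\cZ_\Delta$ unchanged and gives the widths $\bar w_k=\min(b,a+b-k)$. The rearrangements $w^\lambda$ in Theorem~\ref{thm:floor} are now indexed by Young diagrams $\lambda$ in an $a\times b$ box, and $\bar w_k-w_k^\lambda$ is the length of the diagonal $k-a$ of $\lambda$.

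Let $R=\lfloor\min(a,b)/4\rfloor$. If $\lambda$ lies in the $R\times R$ square, then \eqref{eq:ends} gives $Z(w^\lambda)\approx q^{|\lambda|}Z(\bar w)$. The sum of these $q^{|\lambda|}$ is $\prod_{i\le R}(1-q^{R+i})/(1-q^i)\approx\eta^{-1}$.

Suppose instead that exactly the first $u\ge1$ principal hooks of $\lambda$ leave the square, and let $\lambda'$ be the part of $\lambda$ inside it. By \eqref{eq:append}, $Z(w^\lambda)\le(1+p)^{2u}Z(w^{\lambda'})$. These hooks can be chosen in at most $D^{2u}$ ways, and they have at least $R\min(u,R)/2\ge Ru/10$ cells in the square. The remaining hooks form a partition. So all such $\lambda$ contribute at most
\[
 \eta^{-1}Z(\bar w)\sum_{u\ge1}(D^Cq^{R/10})^u=\eps\,\eta^{-1}Z(\bar w).
\]
Hence $q^{\#\Delta}\cZ_\Delta\approx\eta^{-1}W_0(b)VB^{-2(a+b+1)}$, and
\begin{equation}\label{eq:two}
 W_0(b)\,V\approx\eta\,W_1(a+b)W_{-1}(a)B^{2a}.
\end{equation}

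\emph{Step 3: dependence on $d$.} Take $\ell=\lfloor d/100\rfloor$ and $a,b$ close to $d/2$. The mixed difference in $(a,b)$ of the logarithm of \eqref{eq:two} shows that the second difference of $\log W_1$ at $d$ is $O(e^{-c\nu d})$. By \eqref{eq:tri}, so is the second difference of $\log(q^\chi\cZ_d)$. Summing twice over larger degrees, we find real numbers $\alpha_1(p)$ and $\alpha(p)>0$ with
\begin{equation}\label{eq:affine}
 \log(q^\chi\cZ_d)=d\alpha_1+\log\alpha+O(e^{-c\nu d})\qquad(\nu d\ge C_2\log d).
\end{equation}

\emph{Step 4: the two constants.} Fix $p_0>0$, and let $p\ge p_0$ and $\nu\ell\ge C\log(2/\nu)$. Put $a_0=\lfloor e^{\nu\ell/C_1}/20\rfloor$. For $a_0\le a\le8a_0$, Lemma~\ref{lem:wide} gives
\[
 \log W_\iota(a)=\omega a+\omega_0+\iota\omega_1+\eps.
\]
Here $\omega$ depends only on $p$ and $\ell$, and, with the chains indicated by indices,
\[
 \omega_0=\log\frac{\kappa^{\ell+1}\det M_{[1,\ell]}}{\det M_A\,(\det M_{[1,2\ell]})^{1/2}},\qquad
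 \omega_1=\sum_{k=1}^\ell k\log\frac{z_k^A\,z_k^{[1,2\ell]}}{q\,z_k^{[1,\ell]}}.
\]
Apply \eqref{eq:two} with $a=b=a_0$ and with $a=b=2a_0$. This gives $a_0(\omega+\log B)=\eps$ and $\log V=\log\eta+\omega_0+\eps$. Now compare \eqref{eq:tri} with \eqref{eq:affine} at $d=a_0$ and $d=2a_0$. Since $\ell$ can be arbitrarily large, we obtain $\alpha_1=-3\log B$, and
\begin{equation}\label{eq:h}
 \log\alpha=h_\ell+O(e^{-c\nu\ell}),\qquad h_\ell:=\log\eta-2\log B+2\omega_0+\omega_1.
\end{equation}

\emph{Step 5: analyticity.} The assertion about $s$ follows from the inverse function theorem. For $|s'-s|\le c\nu$, the sum in \eqref{eq:B} changes by less than half of its first term, which proves the assertion about $B$. By Lemma~\ref{lem:hol}, $h_\ell$ extends to $|\log(p'/p)|\le c$ and varies there by $O(\nu\ell^2)$.

So $h_{\ell+1}-h_\ell$ is $O(\nu\ell^2)$ on this disc and $O(e^{-c\nu\ell})$ on its real diameter. By the two-constants theorem, it is $O(e^{-c'\nu\ell})$ on the disc of half the radius, for $\ell\ge\ell_0:=\lceil C\nu^{-1}\log(2/\nu)\rceil$. Hence $\log\alpha$ extends to that disc and varies there by $O(\nu\ell_0^2)$.

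For small complex $p$, the equilibria are given by a contraction, with $z_k/p=1+O(p)$ and $M/p=1+O(p)$ uniformly in $\ell$. The powers of $p$ cancel in $h_\ell$. So $h_\ell$ is holomorphic and $O(\ell^2)$ on a fixed disc about $p=0$, and $h_\ell(0)=0$. Apply the two-constants theorem with a fixed segment of the positive axis. It shows that $h_\ell$ converges on this disc. By \eqref{eq:h}, the limit equals $\log\alpha$ at each positive point. Thus $\log\alpha$ is holomorphic at $0$, and the bounds hold uniformly for all $p>0$.

\emph{Step 6: identification.} The Taylor coefficients $T_\delta(d)$ of $(p/q)^\chi B^{-3d}\alpha$ are polynomials in $d$, and $|T_\delta(d)|\le C(Cd^2)^\delta$. By \eqref{eq:affine} at $p=d^{-2}$, the numbers $N^{d,\delta}$ obey the same bound. Suppose $\delta$ is the first index for which $T_\delta$ differs from the polynomial in \eqref{eq:GYZ}. Put $p=d^{-2\delta-3}$. For large $d$, the two generating functions then differ by at least a constant multiple of $p^\delta$, which contradicts \eqref{eq:affine}. Therefore $B=B_2$ and $\alpha=B_1^9\eta^{-12}(\cP')^{-1/2}$. This gives the continuation of $B_1,B_2$ and proves \eqref{eq:gf}.
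\end{proof}

\begin{remark}
As a check, expanding \eqref{eq:B} and \eqref{eq:h} gives $B=1+5q+2q^2+\cdots$ and $\log\alpha=-3q-\frac{27}2q^2+\cdots$. Both agree with G\"ottsche's coefficients.
\end{remark}

\section{Coefficient transfer}\label{sec:coef}

Theorem~\ref{thm:gf} concerns positive $p$. To extract coefficients we need a bound on the rest of the circle. Put $\mathsf V=d^2\min(p,\nu)$.

\begin{lemma}\label{lem:minor}
If $\nu d\ge C_2\log d$, with $C_2$ large, and $|\theta|\le\pi$, then
\[
 |\cZ_d(pe^{\iu\theta})|\le\cZ_d(p)\bigl(e^{-c\mathsf V\theta^2}+Ce^{-c\nu d}\bigr).
\]
\end{lemma}

\begin{proof}
We bound the characteristic function of the number of letters. Take $\ell=\lfloor d/100\rfloor$, and condition on the configuration obtained by erasing the short letters of the core. The numbers $N_k$ are then independent. Suppose gap $k$ has $m$ long letters, and its short letters have total flux $v$. The probability generating function of $N_k$ is $U(t/p)/U(1/p)$, where
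\[
 U(t)=[z^v](1-tf(z))^{-m-1}=\frac1{m!}\,\partial_t^m\Bigl(t^m[z^v]\frac1{1-tf(z)}\Bigr).
\]
By Corollary~\ref{cor:count} and Jensen's inequality, with probability $1-\eps$ every gap of the core has $m\le C\nu d$ and conditional mean $\bar N_k\ge c\nu d$. Assume this.

Br\"and\'en and Saud Maia Leite \cite[Theorem~4.4]{BS} prove that $[z^v](1-t\phi(z))^{-1}$ has only real zeros whenever $\phi$ generates a P\'olya frequency sequence and $\phi(0)=0$. This applies to $f=z(1+z)/(1-z)^3$. By Rolle's theorem,
\[
 U(t)=(m+1)v^2t\prod_{i=1}^{v-1}(1+\pi_it),\qquad\pi_i>0.
\]
So $N_k-1$ is a sum of independent Bernoulli variables with means $\pi_i/(p+\pi_i)$. Cauchy's bound on the circle where $f(|z|)=(1+p)/2$ gives
\[
 \sum_i\log\Bigl(1+\frac{\pi_i}{1+p}\Bigr)\le C\nu d.
\]

Let $T$ be a large constant. If $p\ge1$, at most $\bar N_k/2$ of the $\pi_i$ exceed $Tp$. So the variance of $N_k$ is at least $(\bar N_k/2-1)/(1+T)\ge c\nu d$. If $p\le1$, then $v\ge\bar N_k\ge cd$. The leading coefficient of $U$ gives $\prod\pi_i\ge v^{-2}$, so $\sum|\log\pi_i|\le Cd$. Half of the $\pi_i$ then lie in $[1/T,T]$, and the variance is at least $cpd$.

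The total variance over the core is thus at least $c\mathsf V$. A Bernoulli sum of variance $\sigma^2$ has characteristic function of modulus at most $e^{-\sigma^2(1-\cos\theta)}$, and the lemma follows.
\end{proof}

We also need a crude bound, valid for all $d$ and $p$. Put $q'=q(0.9p)$, $z_0=p(1-q')/20$, and $z_k=q'$ for $k\ge1$. Then $P_l(z)\le0.95p$ for all $l$. Hence
\begin{equation}\label{eq:crude}
 \cZ_d(p)\le(20/p)^{2d+1}(1-q')^{-d}q'^{-d^2/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The saddle point.} Let primes denote derivatives in $x=\log p$. The function $\log\cP(e^{-s})$ is strictly convex and decreasing. Also $\cP=q+6q^2+\cdots$, and $\cP(e^{-s})\sim\pi^2/(3s^3)$ as $s\to0$ in a sector. Hence $-s'\asymp\nu$ and $s''\asymp\min(p,\nu)$.

Take $C_*$ large. On the half-line of the theorem, Theorem~\ref{thm:gf} and Cauchy's estimates show that the term $\chi s$ dominates these two derivatives of $\log G_d$. For small $p$ we use here that $\log B$ and $\log\alpha$ are holomorphic at $0$. Thus
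\[
 -(\log G_d)'\asymp\nu d^2,\qquad\Psi''\asymp\mathsf V,\qquad|\Psi^{(k)}|\le C^kk!\,\mathsf V\quad(k\ge2).
\]
We have $\Psi'\to-\delta$ as $x\to-\infty$, and $\Psi'>0$ at the endpoint if $C_0$ is large. So $x_*$ exists and is unique. From now on $p=e^{x_*}$. Then $g\asymp\nu d^2$ and $\delta=\int_{-\infty}^{x_*}\Psi''\asymp d^2\min(p,1)$. Consequently $\mathsf V\asymp\min(g,\delta)$ and $\nu d\asymp g/d$.

\emph{The Severi degree.} We show that $N^{d,\delta}$ has the expansion \eqref{eq:main}. If $pd$ is smaller than a suitable constant, then $\delta\le d$ and \eqref{eq:GYZ} applies. Here $\log(p^\chi G_d)=3(d-1)^2p+O(d^2p^2)$. So $\Re\Psi(x_*+\iu\theta)\le\Psi_0-c\mathsf V\theta^2$ for $|\theta|\le\pi$, and Laplace's method gives the expansion.

Otherwise $\mathsf V\ge c\nu d$. We use
\[
 N^{d,\delta}=\frac1{2\pi}\int_{-\pi}^\pi\cZ_d(pe^{\iu\theta})(pe^{\iu\theta})^{3d+g}\,d\theta.
\]
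Let $\theta_0^2=c'\nu d/\mathsf V$ with $c'$ small, and put $E(\xi)=\cZ_d(pe^\xi)/G_d(pe^\xi)-1$. Since $\cZ_d$ has nonnegative coefficients, $|E|\le Ce^{C\mathsf V\theta_0^2}=Ce^{Cc'\nu d}$ on $|\xi|\le2\theta_0$. On the real diameter, $E=O(e^{-c\nu d})$. For small $c'$, the two-constants theorem gives $E=O(e^{-c''\nu d})$ on $|\xi|\le\theta_0$. Lemma~\ref{lem:minor} disposes of $|\theta|\ge\theta_0$, and Laplace's method applies on $|\theta|\le\theta_0$.

\emph{Reducible curves.} There are none if $\delta<d-1$. Otherwise the expansion gives $N^{d,\delta}\ge c\,p^{n+1}G_d(p)/d$, where $n=3d-1+g$. A reducible curve splits into curves of degrees $i\le d/2$ and $d-i$, which share the $n$ points; see \cite[Section~1]{FM}. Put $y=i/d$. We bound each of the two Severi degrees by its generating function, evaluated at $yp$ and at $(1-y)p$. By the binomial theorem,
\[
 N^{d,\delta}-N_{g,d}\le p^{n+2}\sum_{1\le i\le d/2}\cZ_i(yp)\,\cZ_{d-i}((1-y)p).
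\]
Lemma~\ref{lem:num}(a) gives $s(y'p)\le y'^{-1/3}s(p)$ for $y'\le1$. Apply \eqref{eq:crude} to the first factor and Theorem~\ref{thm:gf} to the second. We obtain
\[
 \log\frac{\cZ_i(yp)\cZ_{d-i}((1-y)p)}{G_d(p)}
 \le\frac{sd^2}2\bigl(1.04y^{5/3}+(1-y)^{5/3}-1\bigr)+Ci(s+\log d).
\]
The bracket is at most $-y/3$. For large $C_0$ the right side is therefore at most $-c\nu di$. Summing over $i$ proves (2), and hence (1).

\emph{Optimality.} Let $d$ be large, and put $g=\lceil c_0d\log d\rceil$, $u=d^2/g$ and $d_1=\lceil d/10\rceil$. The constants $C$ below do not depend on $c_0$. By \eqref{eq:crude} with $p=u^3$,
\[
 N_{g,d}\le p^{3d+g}\cZ_d(p)\le C^gu^{3g+4d}.
\]
In degree $d_1$, use only short letters, with $N_v$ of them in the gap of width $v<d_1$. Choose $1\le N_v\le1+Cv/u$ so that $\sum(N_v-1)=g+d-d_1$. These diagrams are connected, and $[z^v]f^N\ge(v/3N)^{3N-1}$ for $N\le v$. Hence
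\[
 N_{g+d-d_1,\,d_1}\ge C^{-g}u^{3g+3d-d_1-2}.
\]

Now consider the pairs $(g+i,d-i)$ with $0\le i<d-d_1$. The Severi degree of such a pair includes the unions of a line through two of the points with an irreducible curve through the others. So it is at least $d^2N_{g+i+1,d-i-1}$. Suppose it were at most $d^{1/2}N_{g+i,d-i}$ for every $i$. Then
\[
 d^{\,3(d-d_1)/2}\le N_{g,d}/N_{g+d-d_1,d_1}\le C^gd^{\,d+d_1+2}.
\]
This is false for small $c_0$ and large $d$, which proves (3).
\end{proof}

\begin{corollary}\label{cor:explicit}
For $C_0d\log d\le g\le d^2/4$,
\[
 N_{g,d}=\left(\frac{e\,d^2}{6(d+g)}\right)^{3(d+g)}\left(\frac{\pi^2}3\right)^g\left(\frac{e^2}6\right)^{3d}
 \exp O\left(\frac{g^2}{d^2}+\frac{d^2\log^2d}g\right).
\]
\end{corollary}

\begin{proof}
Here $s\asymp g/d^2$ at the saddle point. We have $\cP=\frac{\pi^2}{3s^3}e^{O(s)}$, and $\log\alpha=O(s^{-1}\log^2d)$ by Theorem~\ref{thm:gf}. The sum in \eqref{eq:B} equals
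\[
 s^{-4}\left(\frac{\theta^2(2\pi-\theta)^2}{16\sin^2(\theta/2)}+O(s)\right),
\]
so $B=2\pi^2e^{-2}s^{-2}e^{O(s)}$. Up to the stated error, $\Psi$ is therefore
\[
 \tfrac12sd^2-3(d+g)\log s+g\log(\pi^2/3)+3d\log(e^2/6).
\]
This is minimal at $s=6(d+g)/d^2$.
\end{proof}

\begin{remark}
This paper proves no expansion when $g\to\infty$ with $g<C_0d\log d$, and it does not determine the best value of $C_0$. Part (3) of Theorem~\ref{thm:main} shows that no single formula can describe both $N_{g,d}$ and $N^{d,\delta}$ down to a small multiple of $d\log d$. It does not decide how far \eqref{eq:main} extends for $N_{g,d}$ alone.
\end{remark}

\appendix

\section{Explicit inequalities}\label{app}

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item[(a)] The function $\sigma^3F(\sigma)$ decreases from $2$ on $(0,\infty)$.
\item[(b)] If $\sigma'\ge\sigma$, then $\sigma'^4F_1(\sigma')\le1.03\,\sigma^4F_1(\sigma)$.
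\item[(c)] A random variable $\lambda$ with values in $[1,1.45]$ satisfies $\EE\lambda^4\le1.23(\EE\lambda)^4$.
\item[(d)] $1.03\cdot1.44^4\sum_{n\ge2}\binom n2(n+0.44)^{-4}\le0.675$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\sigma/2$ and $S=\sinh^2x$. Then $F=\cosh x/(4\sinh^3x)$ and $F_1=(3+2S)/(8S^2)$. Part (a) reduces to $\sigma(2+\cosh\sigma)\ge3\sinh\sigma$, which holds coefficientwise.

For (b), the derivative of $\log(\sigma^4F_1)$ with respect to $\log x$ is $-4Y/((3+2S)\sinh x)$, where
\[
 Y=x(3+S)\cosh x-(3+2S)\sinh x=\sum_{k\ge2}\frac{(2k-5)9^k+22k+5}{4(2k+1)!}x^{2k+1}.
\]
Thus $Y\ge-x^5/15+5x^7/126$, and the derivative is at most $\frac4{45}x^4(1-x^2/1.68)_+$. The integral of this bound against $dx/x$ is $1.68^2/135<\log1.03$.

For (c), convexity gives $\lambda^4\le1+7.602(\lambda-1)$, and $(1+7.602t)/(1+t)^4\le1.23$ for $t\ge0$.

For (d), we have $n(n-1)(n+0.44)^{-4}\le((n+0.88)(n+1.88))^{-1}$. Using this for $n\ge4$ gives
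\[
 \sum_{n\ge2}\frac{n(n-1)}{(n+0.44)^4}\le\frac2{2.44^4}+\frac6{3.44^4}+\frac1{4.88}<0.3043.
\]
Finally, $1.03\cdot1.44^4/2<2.215$.
\end{proof}

\begin{thebibliography}{GTX}

\bibitem[AB]{AB} F. Ardila and F. Block, \emph{Universal polynomials for Severi degrees of toric surfaces}, arXiv:1012.5305.

\bibitem[BG]{BG} F. Block and L. G\"ottsche, \emph{Fock spaces and refined Severi degrees}, arXiv:1409.4868.

\bibitem[BS]{BS} P. Br\"and\'en and L. Saud Maia Leite, \emph{Totally nonnegative matrices, chain enumeration and zeros of polynomials}, arXiv:2412.06595.

\bibitem[BM]{BM} E. Brugall\'e and G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry--Topology Conference 2008, 64--90.

\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[DI]{DI} P. Di Francesco and C. Itzykson, \emph{Quantum intersection rings}, The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 81--148.

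\bibitem[FM]{FM} S. Fomin and G. Mikhalkin, \emph{Labeled floor diagrams for plane curves}, arXiv:0906.3828.

\bibitem[G\"o]{Go} L. G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. \textbf{196} (1998), 523--533.

\bibitem[GTX]{GTX} S. Guo, G. Tian and T. Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem[KST]{KST} M. Kool, V. Shende and R. P. Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. \textbf{15} (2011), 397--406.

\bibitem[Li]{Li} F. Liu, \emph{A combinatorial analysis of Severi degrees}, arXiv:1304.1256.

\bibitem[LO]{LO} F. Liu and B. Osserman, \emph{Severi degrees on toric surfaces}, arXiv:1401.7023.

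\bibitem[PW]{PW} R. Pemantle and M. C. Wilson, \emph{Asymptotics of multivariate sequences II: multiple points of the singular variety}, Combin. Probab. Comput. \textbf{13} (2004), 735--761.

\bibitem[RT]{RT} Y. Ruan and G. Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. \textbf{42} (1995), 259--367.

\bibitem[TW]{TW} G. Tian and D. Wei, \emph{Asymptotic of enumerative invariants in $\mathbb CP^2$}, Peking Math. J. \textbf{1} (2018), 125--140.

\bibitem[Tz]{Tz} Y.-J. Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. \textbf{90} (2012), 439--472.

\bibitem[Zi]{Zi} A. Zinger, \emph{Some conjectures on the asymptotic behavior of Gromov--Witten invariants}, arXiv:1610.02971.

\end{thebibliography}

\end{document}
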